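# The sharp container-independent bound in Anderson's orthogonality catastrophe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the overlap of the ground states of two ideal Fermi gases whose one-particle Schrödinger operators differ by a decaying potential $V$ of arbitrary sign and strength. In a container of size $L$ the overlap is at most $L^{-\gamma/2+o(1)}$. This holds for every dimension, background potential and shape of the container, and no subsequence of lengths is needed. Here $\pi^2\gamma$ is the sum of the squared phase shifts, on the branches selected by the Friedel sum rule. It improves the best known exponent as soon as one of these phase shifts exceeds $\pi/2$ in modulus. We also identify an exponent $\Gamma\ge\gamma$ that governs all states which differ from the ground states only near the Fermi level. For compactly supported $V$, and away from phase shifts equal to $\pm\pi/2$, we prove that $\Gamma$ is exact for the largest overlap of such states in every container.

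## 1. Introduction

When an impurity is inserted into a large Fermi gas, the new ground state is almost orthogonal to the old one. This is Anderson's orthogonality catastrophe, the mechanism behind the X-ray edge singularities of metals [ND]. In a container of linear size $L$ one expects a power law
$$|\langle\Phi_L,\Psi_L\rangle|\approx L^{-\gamma/2}.\tag{1.1}$$

Anderson first argued for an upper bound with $\pi^2\gamma=\sum_j\sin^2\delta_j$, where the $e^{2i\delta_j}$ are the eigenvalues of the scattering matrix $S$ at the Fermi energy [A1]. He then predicted the value $\pi^2\gamma=\sum_j\delta_j^2$ [A2]. Since $S$ fixes $\delta_j$ only modulo $\pi$, this prediction needs a rule for choosing branches.

Gebert, Küttler and Müller [GKM] proved the upper bound in every dimension with the first exponent below. Together with Otte [GKMO], they raised it to the second:
$$\gamma_1=\frac1{\pi^2}\Big\|\frac{S-1}2\Big\|_{\rm HS}^2,\qquad \gamma_2=\frac1{\pi^2}\Big\|\arcsin\frac{|S-1|}2\Big\|_{\rm HS}^2.\tag{1.2}$$
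Both results require $V\ge0$ with compact support, and for $d\ge2$ they hold only along a subsequence of lengths. Frank and Pushnitski [FP] obtained $\gamma_2$ for a regularised determinant in infinite volume, without a sign condition but under a Hölder condition in the energy. Küttler, Otte and Spitzer [KOS] proved two-sided bounds for $d=1$. The exponent $\gamma_2$ places every phase shift in $[-\pi/2,\pi/2]$. Gebert [G] computed the exact exponent for a point interaction in a ball and found that this choice can be wrong.

We remove the subsequence, the sign condition and the compact support, and we determine what $\gamma_2$ misses. The overlap is a product of singular values. The bulk of them produces $\gamma_2$. In addition, finitely many can be polynomially small. These come from vectors that lie in the Fermi sea of one operator and are orthogonal to the Fermi sea of the other. We count such vectors, according to their rate of decay, by the index of a Toeplitz operator on a weighted Hardy space.

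Several ingredients are borrowed. The Hankel factorisation for the bulk is due to Pushnitski [P2] and is used as in [FP]. The counting function $\nu$ below comes from [GM, P1]. Its value at $1/2$ is the index of the two Fermi projections [P3], and a non-zero index was used to prove orthogonality for localised random operators in [DGM]. The weighted index computation follows the Gohberg–Krupnik theory of piecewise continuous symbols [BS]. Competition between branches is familiar from X-ray edges with bound states [CN] and from Toeplitz determinants [BT].

Section 2 states the results. Section 3 proves them up to three lemmas, which are proved in Sections 4 to 6. The Appendix makes the link to scattering theory.

## 2. Main results

Let $H=-\Delta+V_0$ and $H'=H+V$ on $L^2(\mathbb R^d)$. Let $H_L,H_L'$ be their Dirichlet restrictions to sets $\Lambda_L$, $L\ge1$. We assume
$$\begin{gathered}\max\{V_0,0\}\in K^d_{\rm loc},\quad\max\{-V_0,0\}\in K^d,\quad V\text{ real},\quad|V(x)|\le C(1+|x|)^{-1},\\ \Lambda_L\text{ is bounded and open, and contains }\{|x|<L\}.\end{gathered}\tag{A}$$
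Here $K^d$ is the Kato class [S]. After a constant rescaling of $L$, this covers the setting of [GKM, GKMO].

Let $\lambda_j,\varphi_j$ and $\mu_k,\psi_k$ be the eigenvalues, in non-decreasing order, and orthonormal eigenfunctions of $H_L$ and $H_L'$. For a Fermi energy $E$, the particle number and the ground-state overlap are
$$N_L(E)=\#\{j:\lambda_j\le E\},\qquad\mathcal S_L(E)=\det\big(\langle\varphi_j,\psi_k\rangle\big)_{j,k\le N_L(E)}.$$

Write $V=GJG$ with $G=|V|^{1/2}$, where $J=1$ on $\{V\ge0\}$ and $J=-1$ elsewhere. For non-real $z$, the operators $T(z)=G(H-z)^{-1}G$ and $T'(z)=G(H'-z)^{-1}G$ are compact. They satisfy $(J+T)^{-1}=J-JT'J$.

**Definition 2.1.** An energy $E$ is *regular* if it is an eigenvalue of neither $H$ nor $H'$, and $T(E+i\eta)$ and $T'(E+i\eta)$ converge in norm as $\eta\downarrow0$. We then write $T(E+i0)=A+iB$ with $A=A^*$ and $B\ge0$. The operator $J+A+iB$ is invertible, and we set
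$$S=1-2iB^{1/2}(J+A+iB)^{-1}B^{1/2}.$$
For $0<u<1$ let
$$\nu(u)=\operatorname{ind}\Big(1_{(-\infty,0)}\big(J+A-\cot(\pi u)B\big),\,1_{(-\infty,0)}(J)\Big),$$
where $\operatorname{ind}(P_1,P_2)=\dim\ker(P_1-P_2-1)-\dim\ker(P_1-P_2+1)$. Finally, with $|\cdot|$ denoting Lebesgue measure, let
$$x_j=|\{\nu\ge j\}|,\quad x_{-j}=-|\{\nu\le-j\}|\quad(j\in\mathbb N),\qquad\gamma(E)=\sum_{j\ne0}x_j^2 .$$

The formula for $S$ is the stationary representation of the scattering matrix [BE, Y]. The function $\nu$ is non-increasing. For $V\ge0$ it counts the negative eigenvalues of $1+A-\cot(\pi u)B$. The numbers $\delta_j=-\pi x_j$ are phase shifts, by Theorem 2.6 below.

**Theorem 2.2.** *Assume* (A). *If $E$ is regular and $B\neq0$, then*
$$\limsup_{L\to\infty}\frac{\ln|\mathcal S_L(E)|}{\ln L}\le-\frac{\gamma(E)}2 .$$
*If $V\in L^1(\mathbb R^d)$, then almost every $E$ is regular. If $V_0=0$ and $0\ne V=O(|x|^{-\alpha})$ with $\alpha>1$, then every $E>0$ is regular and has $B\ne0$.*

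**Remarks 2.3.** (i) By Theorem 2.6,
$$\gamma=\gamma_2+\sum_j(2|x_j|-1)_+.\tag{2.1}$$
If $B=0$, then $\gamma_1=\gamma_2=0$. So Theorem 2.2 contains the main theorems of [GKM, GKMO].

(ii) The theorem confirms the expectation in [GKM] that the sign condition and the compact support are unnecessary. If $S-1$ is not Hilbert–Schmidt, then $\gamma=\infty$ and the overlap decays faster than every power.

(iii) The particle number may be replaced by $N_L(E_L)$ with $|E_L-E|\le L^{-1+o(1)}$; see Lemma 3.5.

The bound is stable under rearranging the particles near the Fermi level, and in this stable form we can find the exact exponent. Call a normalised Slater determinant *$\eta$-low* for $H_L$ if the projection $\Pi$ onto its orbitals satisfies
$$1_{(-\infty,E-\eta)}(H_L)\le\Pi\le1_{(-\infty,E+\eta]}(H_L).$$
Let $\mathcal M_L(\eta)$ be the supremum of $|\langle\Phi,\Psi\rangle|$ over pairs with equal particle numbers, where $\Phi$ is $\eta$-low for $H_L$ and $\Psi$ is $\eta$-low for $H_L'$. If there is no such pair, put $\mathcal M_L(\eta)=0$.

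With $P=1_{(-\infty,E)}(H)$ and $Q=1_{(-\infty,E)}(H')$, set
$$\mathcal K_+=\operatorname{ran}P\cap\ker Q,\qquad\mathcal K_-=\ker P\cap\operatorname{ran}Q .$$
At a regular energy these spaces are finite-dimensional (Lemma 3.2). Consider the quadratic form
$$q_\eta(f)=\|1_{[E-\eta,E+\eta]}(H)f\|^2+\|1_{[E-\eta,E+\eta]}(H')f\|^2+\|1_{\{|x|>1/\eta\}}f\|^2 .$$
With empty determinants equal to $1$, define
$$D(\eta)=\det(q_\eta|_{\mathcal K_+})\det(q_\eta|_{\mathcal K_-}),\qquad\Gamma(E)=\gamma_2+\liminf_{\eta\downarrow0}\frac{\ln D(\eta)}{\ln\eta}\in[0,\infty].$$
This exponent does not involve the container.

**Theorem 2.4.** *Assume* (A) *and let $0<a<1$.*

(i) *If $E$ is regular, then $\Gamma(E)\ge\gamma(E)$ and*
$$\limsup_{L\to\infty}\frac{\ln\mathcal M_L(L^{-a})}{\ln L}\le-\frac{a\,\Gamma(E)}2.\tag{2.2}$$
*If also $B\ne0$, then $|\mathcal S_L(E)|\le\mathcal M_L(L^{-a})$ for large $L$, and Theorem 2.2 holds with $\Gamma$ in place of $\gamma$.*

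(ii) *Let $V$ have compact support. Then equality holds in* (2.2) *for almost every $E$ at which $-1$ is not an eigenvalue of $S$.*

(iii) *If $E$ is regular, $V\ge0$ and $x_1<1$, then $\Gamma(E)=\gamma(E)$. At the energies in* (ii), *the $\limsup$ in* (2.2) *is then a limit.*

**Remarks 2.5.** (i) Part (ii) restricts neither the sign nor the strength of $V$. It shows that no exponent larger than $\Gamma$ is valid for all states that agree with the ground states outside a window of width $L^{-1+o(1)}$. This is the sense in which our bound is sharp.

(ii) We do not prove a lower bound on $\mathcal S_L(E)$ itself. The ground states need not realise the supremum $\mathcal M_L$, and their overlap also depends on energy scales below $1/L$, which our method does not resolve.

The exponent $\gamma$ has the following meaning in scattering theory.

**Theorem 2.6.** *Let $E$ be regular. The eigenvalues of $S$ other than $1$, with multiplicities, are the numbers $e^{-2\pi ix_j}$ with $0<|x_j|<1$, and* (2.1) *holds. Suppose that $\sum_j|x_j|<\infty$, and put $\xi=\int_0^1\nu(u)\,du$. Then $\gamma$ is the minimum of $\sum_jy_j^2$ over all summable real sequences such that*

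- *the numbers $e^{-2\pi iy_j}$ other than $1$ list these eigenvalues, and*
- $\sum_jy_j=\xi$.

For compactly supported $V$ and almost every $E$, the number $\xi$ is the spectral shift function at $E$ [GM, P1]. The constraint is therefore Friedel's sum rule. Dropping it lowers the minimum to $\gamma_2$. The difference can be arbitrarily large:

**Corollary 2.7.** *Let $V_0=0$ and $E>0$. Let $U$ be a bounded open set with $m$ Dirichlet eigenvalues below $E$. There is $g>0$ such that $\gamma\ge\gamma_2+m$ for every bounded, compactly supported $V\ge g1_U$.*

## 3. Proof of Theorems 2.2 and 2.4

The assertions about which energies are regular are proved in the Appendix. From now on $E$ is regular, and we shift $V_0$ so that $E=0$.

We write $P(I)=1_I(H)$ and $Q(I)=1_I(H')$, with abbreviations such as $P({<}\lambda)$. Likewise $P_L(I)$ and $Q_L(I)$ refer to finite volume. Operators on $L^2(\Lambda_L)$ are extended by zero. The singular values of $X$ are $s_1(X)\ge s_2(X)\ge\dots$, and $n(s;X)$ counts those larger than $s$. We put $\chi_\eta(\lambda)=\chi(\lambda/\eta)$. In all finite-volume statements, $\eta=L^{-a}$ with fixed $0<a<1$.

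The bulk of the singular values is described by
$$\mathcal N(s)=\frac1{2\pi}\sum_j\big|\{y\in\mathbb R:|\sin\pi x_j|>s\cosh\pi y\}\big|.$$
This function is continuous for $s>0$, and $\mathcal N(1)=0$.

**Lemma 3.1.** (i) *As $\lambda\downarrow0$, both $GP([0,\lambda])G$ and $GP([-\lambda,0])G$ equal $\lambda B/\pi+o(\lambda)$ in norm. The same holds for $Q$, with $B'=\operatorname{Im}T'(i0)$.*

(ii) *For real $\alpha<\beta$ and $s>0$,*
$$\lim_{\eta\downarrow0}\frac{n\big(s;Q({>}\beta\eta)P({<}\alpha\eta)\big)}{\ln(1/\eta)}=\mathcal N(s),$$
*and likewise with $P$ and $Q$ interchanged. Moreover, $\int_0^1\frac{2s}{1-s^2}\,\mathcal N(s)\,ds=\gamma_2$.*

(iii) *If $-1$ is not an eigenvalue of $S$, then $(1-Q)P$ and $(1-P)Q$ have essential norm less than $1$.*

The proof is in Section 4. The next lemma, proved in Section 5, supplies the gain over $\gamma_2$.

**Lemma 3.2.** *The spaces $\mathcal K_\pm$ are finite-dimensional, and*
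$$\liminf_{\eta\downarrow0}\frac{\ln D(\eta)}{\ln\eta}\ge\sum_j(2|x_j|-1)_+ .$$
*If $V\ge0$ and $x_1<1$, then the limit exists and equality holds.*

We pass to finite volume by finite propagation speed, as in [CGT].

**Lemma 3.3.** *Let $\chi$ be smooth with $\chi'$ compactly supported. Let $K_1,K_2$ be Dirichlet Schrödinger operators with potentials as in* (A) *and a fixed lower bound. Suppose that their underlying sets and potentials agree on the $r$-neighbourhood $\Omega_r$ of a set $\Omega$. Then, for all $n$ and $0<\eta\le1$,*
$$\|(\chi_\eta(K_1)-\chi_\eta(K_2))1_\Omega\|+\|(1-1_{\Omega_r})\chi_\eta(K_1)1_\Omega\|\le C_n(r\eta)^{-n}.$$

*Proof.* Fix a large constant $b$. For $|t|<r$, the function $\cos(t\sqrt{K_i+b})1_\Omega f$ is supported in $\Omega_r$ and does not depend on $i$. This is finite propagation speed for the wave equation [R, CS].

The function $F(k)=\chi_\eta(k^2-b)-\chi(+\infty)$ is even and compactly supported, and $\|F^{(n+1)}\|_{L^1}\le C_n\eta^{-n}$. Hence $\int_{|t|\ge r}|\hat F(t)|\,dt\le C_n(r\eta)^{-n}$. Now write $F(\sqrt{K_i+b})=(2\pi)^{-1}\int\hat F(t)\cos(t\sqrt{K_i+b})\,dt$. ∎

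In particular,
$$\|(\chi_\eta(H_L)-\chi_\eta(H))1_{\{|x|<L/2\}}\|=O(L^{-\infty}),\tag{3.1}$$
and the same holds for $H'$. Duhamel's formula gives $\|\chi_\eta(K+W)-\chi_\eta(K)\|\le C\|W\|/\eta$. Comparing both operators with $H+V1_{\{|x|\le r\}}$, we obtain
$$\|(\chi_\eta(H')-\chi_\eta(H))1_{\{|x|>2r\}}\|\le C\eta^{-1}\sup_{|x|>r}|V(x)|+C_n(r\eta)^{-n}.\tag{3.2}$$
This bound also holds for $H_L',H_L$.

**Lemma 3.4.** *For $\alpha<\alpha'<\beta'<\beta$ and all $k$,*
$$s_k\big(Q_L({>}\beta\eta)P_L({<}\alpha\eta)\big)\le s_k\big(Q({>}\beta'\eta)P({<}\alpha'\eta)\big)+\varepsilon_L .$$
*Here $\varepsilon_L=O(L^{a-1})$, and $\varepsilon_L=O(L^{-\infty})$ if $V$ has compact support. Finite and infinite volume may be interchanged, and so may $P$ and $Q$. Consequently, Lemma 3.1(ii) holds for $P_L,Q_L$ as $L\to\infty$.*

*Proof.* Choose smooth functions with $1_{(\beta,\infty)}\le\chi^+\le1_{(\beta',\infty)}$ and $1_{(-\infty,\alpha)}\le\chi^-\le1_{(-\infty,\alpha')}$. Their product vanishes, so
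$$X:=\chi^+_\eta(H')\chi^-_\eta(H)=\chi^+_\eta(H')\big(\chi^-_\eta(H)-\chi^-_\eta(H')\big).$$
Define $X_L$ in the same way. By (3.2), both $X$ and $X_L$ have norm at most $\varepsilon_L$ on functions supported in $\{|x|>L/4\}$. On functions supported in $\{|x|\le L/4\}$ they agree up to $O(L^{-\infty})$, by Lemma 3.3 and (3.1). Thus $\|X_L-X\|\le C\varepsilon_L$. The claims follow because multiplication by contractions does not increase singular values. ∎

The next lemma locates the Fermi level of $H_L'$. It replaces the pointwise control of the finite-volume spectral shift function, whose absence forced the subsequence in [GKM].

**Lemma 3.5.** *Let $B\ne0$, $a<a'<1$ and $|E_L|\le L^{-a'}$. For large $L$, both ground states with $N=N_L(E_L)$ particles are $\eta$-low.*

*Proof.* This is clear for $H_L$. For $H_L'$ we must show
$$\operatorname{rank}Q_L({<}{-\eta})\le N\le\operatorname{rank}Q_L({\le}\eta).$$
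We prove the second inequality; the first is symmetric. For every $s<1$,
$$\begin{aligned}\operatorname{rank}P_L({<}\eta/2)-\operatorname{rank}Q_L({\le}\eta)&\le\dim\big(\operatorname{ran}P_L({<}\eta/2)\cap\operatorname{ran}Q_L({>}\eta)\big)\\&\le n\big(s;Q_L({>}\eta)P_L({<}\eta/2)\big).\end{aligned}$$
Since $\mathcal N(s)\to0$ as $s\uparrow1$, the left side is at most $o(\ln L)$. It therefore suffices to find $c\ln L$ eigenvalues of $H_L$ in $(L^{-a'},\eta/2)$.

Pick $v$ with $\langle v,Bv\rangle>0$, and a smooth $\chi$ with $1_{[2,3]}\le\chi\le1_{(1,4)}$. Let $L^{-a'}\le\lambda\le\eta/8$. Lemma 3.1(i) gives $\|\chi_\lambda(H)Gv\|\ge c\lambda^{1/2}$, while $\|1_{\{|x|\ge L/2\}}Gv\|\le CL^{-1/2}$. Lemma 3.3 then yields $\chi_\lambda(H_L)Gv\ne0$ for large $L$. So every interval $(\lambda,4\lambda)$ with $\lambda$ in this range contains an eigenvalue, and there are $c\ln L$ disjoint intervals of this kind. ∎

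**Lemma 3.6.** *For every $\gamma'<\gamma_2$, every $n$ and all large $L$,*
$$\mathcal M_L(\eta)^2\le\eta^{\gamma'}\big(D(3\eta)+\eta^n\big).$$

*Proof.* Let $\Pi,\Pi'$ be the projections of an admissible pair with $N$ particles. The overlap has modulus $|\det M|$, where $M=\Pi'\Pi:\operatorname{ran}\Pi\to\operatorname{ran}\Pi'$. All estimates below are uniform in the pair. Let $r=\dim\mathcal K_++\dim\mathcal K_-$.

*The bulk.* Put $X=Q_L({>}\eta)P_L({<}{-\eta})$. We have $1-s_{N+1-k}(M)^2=s_k((1-\Pi')\Pi)^2\ge s_k(X)^2$. Hence
$$-\ln\prod_{k\le N-r}s_k(M)^2\ge\int_0^1\frac{2s}{1-s^2}\big(n(s;X)-r\big)_+\,ds\ge\gamma''\ln(1/\eta)\tag{3.3}$$
for any $\gamma''<\gamma_2$ and large $L$. The last step uses Lemmas 3.1 and 3.4 and Fatou's lemma.

*The exceptional singular values.* Put $\epsilon(f)^2=q_{3\eta}(f)+\eta^n\|f\|^2$. We claim that
$$\|(\Pi-P)f\|\le C\epsilon(f),\qquad|\langle g,(\Pi-P)f\rangle|\le C\epsilon(f)\epsilon(g).\tag{3.4}$$
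Choose smooth functions with $1_{(-\infty,-2]}\le\chi\le1_{(-\infty,-1)}$ and $1_{[-2,2]}\le\tilde\chi\le1_{(-3,3)}$. Then
$$\Pi-P=\big(\chi_\eta(H_L)-\chi_\eta(H)\big)+\big(\chi_\eta(H)-P\big)+\tilde\chi_\eta(H_L)\big(\Pi-\chi_\eta(H_L)\big)\tilde\chi_\eta(H_L).$$
By (3.1) and self-adjointness, the first term changes by only $O(L^{-\infty})$ when it is multiplied on both sides by $1_{\{|x|\ge L/2\}}$. The second term is unchanged when it is multiplied on both sides by $P([-3\eta,3\eta])$. For the third, (3.1) gives $\|\tilde\chi_\eta(H_L)f\|\le C\epsilon(f)$. This proves (3.4). The same bounds hold for $\Pi'-Q$.

Take orthonormal bases $(f_i)$ of $\mathcal K_+$ and $(g_l)$ of $\mathcal K_-$ that diagonalise $q_{3\eta}$. Since $q_{3\eta}\to0$ on $\mathcal K_\pm$, the systems $(\Pi f_i)$ and $(\Pi'g_l)$ are asymptotically orthonormal. By (3.4),
$$\|M\Pi f_i\|\le C\epsilon(f_i),\qquad\|M^*\Pi'g_l\|\le C\epsilon(g_l).$$
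Expand $\Pi f_i=f_i+(\Pi-P)f_i$ and $\Pi'g_l=g_l+(\Pi'-Q)g_l$. As $\langle g_l,f_i\rangle=0$, (3.4) also gives
$$|\langle\Pi'g_l,M\Pi f_i\rangle|=|\langle\Pi'g_l,\Pi f_i\rangle|\le C\epsilon(f_i)\epsilon(g_l).$$

Let $U$ be the operator on $\operatorname{ran}\Pi$ that multiplies $\Pi f_i$ by $1/\epsilon(f_i)$ and is the identity on the orthogonal complement of these vectors. Define $U'$ from the $\Pi'g_l$ in the same way. The three estimates show that $\tilde M=U'^*MU$ has norm at most $C$. Also $\tilde M-M$ has rank at most $r$, so $s_{k+r}(\tilde M)\le s_k(M)$. Therefore
$$|\det M|=|\det\tilde M|\prod_i\epsilon(f_i)\prod_l\epsilon(g_l)\le C\big(D(3\eta)+\eta^n\big)^{1/2}\prod_{k\le N-r}s_k(M).$$
Combine this with (3.3) for some $\gamma''>\gamma'$. ∎

The matching lower bound is proved in Section 6.

**Lemma 3.7.** *Let $V$ have compact support, and suppose that $-1$ is not an eigenvalue of $S$. Suppose that the measure $m(I)=\operatorname{tr}G(P(I)+Q(I))G$ obeys $m([-\lambda,\lambda])=O(\lambda)$ as $\lambda\downarrow0$. Then, for all $\epsilon>0$, all $n$ and all large $L$,*
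$$\mathcal M_L(\eta)^2\ge\eta^{\gamma_2+\epsilon}\big(D(\eta^{1+\epsilon})-\eta^n\big).$$

*Proof of Theorems 2.2 and 2.4.* Lemma 3.2 and (2.1) give $\Gamma\ge\gamma$, and Lemma 3.6 gives (2.2). If $B\ne0$, then Lemma 3.5 gives $|\mathcal S_L|\le\mathcal M_L(L^{-a})$ for large $L$. Letting $a\uparrow1$ proves Theorem 2.4(i) and the bound in Theorem 2.2.

For compactly supported $V$ the measure $m$ is locally finite [S]. By Lebesgue's differentiation theorem, the hypothesis on $m$ in Lemma 3.7 holds at almost every energy. There is nothing to prove in (ii) if $\Gamma=\infty$. Otherwise, apply Lemma 3.7 with large $n$, along lengths for which $L^{-a(1+\epsilon)}$ realises the $\liminf$ defining $\Gamma$. Then let $\epsilon\downarrow0$.

In the situation of (iii), Lemma 3.2 gives $\Gamma=\gamma$ and shows that this $\liminf$ is a limit. The preceding argument then applies along all lengths. ∎

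## 4. Proof of Lemma 3.1

(i) We have $\|G(H-i\lambda)^{-1}\|^2=\|\operatorname{Im}T(i\lambda)\|/\lambda$. By the resolvent identity, the functions $z\mapsto T(\lambda z)$, $0<\lambda\le1$, are therefore locally uniformly bounded on $\operatorname{Im}z>0$. Vitali's theorem shows that they converge to $A+iB$ at every such $z$.

Partial fractions now give
$$\lambda^{-1}Gf(H/\lambda)G\to\pi^{-1}B\int f$$
in norm, for $f(x)=(1+x^2)^{-1}(x-z)^{-1}$ with $z\notin\mathbb R\cup\{\pm i\}$. The left side has norm at most $C\sup_x(1+x^2)|f(x)|$. So the convergence extends by density to continuous $f$ of compact support, and then by monotonicity to indicator functions of bounded intervals. The same proof applies to $H'$.

(ii) Put $b=(\alpha+\beta)\eta/2$ and $\eta_1=(\beta-\alpha)\eta/2$. If $I_-$ lies to the left of $b$ and $I_+$ to the right, at positive distance, then
$$Q(I_+)P(I_-)=\int_0^\infty e^{-t(H'-b)}Q(I_+)\,V\,P(I_-)e^{t(H-b)}\,dt=Z'JZ^*.\tag{4.1}$$
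Here $Z^*$ and $Z'^*$ map into $L^2(\mathbb R_+)\otimes L^2(\mathbb R^d)$ and are given by
$$(Z^*f)(t)=Ge^{t(H-b)}P(I_-)f,\qquad(Z'^*f)(t)=Ge^{-t(H'-b)}Q(I_+)f.$$
The operator (4.1) is compact, because $GP(I_-)$ is.

Fix $\epsilon\in(0,1)$ and then a small $\delta>0$. Take $I=(\eta_1,\delta)$ and $I_\pm=b\pm I$. The operator in the lemma differs from (4.1) by two terms. Each is a product of projections with one of the fixed compact operators $Q({>}\delta/2)P({<}\delta/4)$ and $Q({>}{-\delta/4})P({<}{-\delta/2})$. So the difference has bounded rank, up to an error of norm $\epsilon$.

The operator $Z^*Z$ has the kernel $\int_Ie^{-(t+t')\lambda}\,d\Sigma(\lambda)$, where $\Sigma(\lambda)=GP((b-\lambda,b-\eta_1))G$. For small $\delta$, part (i) gives
$$\|\Sigma(\lambda)-(\lambda-\eta_1)B/\pi\|\le\epsilon\lambda\qquad(\eta_1\le\lambda\le\delta).$$
Let $C_I$ be the operator on $L^2(\mathbb R_+)$ with kernel $\pi^{-1}\int_Ie^{-(t+t')\lambda}\,d\lambda$. Integration by parts bounds the kernel of $Z^*Z-C_I\otimes B$ in norm by $2\epsilon/(t+t')$. Hilbert's inequality gives
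$$\|Z^*Z-C_I\otimes B\|\le2\pi\epsilon,\qquad\|C_I\|\le1.$$
The same holds for $Z'$ and $B'$.

By polar decomposition, (4.1) has the singular values of $|Z'|J|Z|$. Since $\|X^{1/2}-Y^{1/2}\|\le\|X-Y\|^{1/2}$ for $X,Y\ge0$, these lie within $C\sqrt\epsilon$ of the singular values of
$$C_I\otimes B'^{1/2}JB^{1/2}.$$
The identity $(J+T)^{-1}=J-JT'J$ yields $JB'J=(J+A+iB)^{-1}B(J+A-iB)^{-1}$. Hence
$$B^{1/2}JB'JB^{1/2}=\tfrac14(S-1)(S-1)^*.$$
By Theorem 2.6, the non-zero singular values of $B'^{1/2}JB^{1/2}$ are thus the non-zero numbers $|\sin\pi x_j|$.

The non-zero eigenvalues of $C_I$ are those of the kernel $\pi^{-1}(\lambda+\lambda')^{-1}$ on $L^2(I)$. In the variable $\ln\lambda$ this is a convolution with symbol $1/\cosh\pi y$, truncated to an interval of length $\ln(\delta/\eta_1)$. The Kac–Murdock–Szegő theorem [KMS] (see also [FP, Section 4]) gives
$$\frac{n(s;C_I)}{\ln(1/\eta)}\to\frac1{2\pi}\big|\{y:1>s\cosh\pi y\}\big|.$$
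Only finitely many $j$ contribute above a given positive level. Summing over them and letting $\epsilon\downarrow0$ proves the limit in (ii). Interchanging $H$ and $H'$ replaces $B'^{1/2}JB^{1/2}$ by minus its adjoint, so the limit is the same.

Finally,
$$\int_0^1\frac{2s}{1-s^2}\mathcal N(s)\,ds=-\frac1{2\pi}\sum_j\int_{\mathbb R}\ln\Big(1-\frac{\sin^2\pi x_j}{\cosh^2\pi y}\Big)dy=\sum_j\operatorname{dist}(x_j,\mathbb Z)^2=\gamma_2 .$$
To evaluate the integral, differentiate in $x_j\in(0,\frac12)$ and use $\int_{\mathbb R}(\cosh y+\cos\theta)^{-1}dy=2\theta/\sin\theta$.

(iii) Take $\alpha=-\beta$ above and let $\eta\downarrow0$. This gives
$$\|Q((0,\delta))P((-\delta,0))\|\le\max_j|\sin\pi x_j|+C\sqrt\epsilon,$$
which is less than $1$ for small $\epsilon$. The operator $(1-Q)P$ differs from this product by a compact operator. The case of $(1-P)Q$ is symmetric. ∎

## 5. Proof of Lemma 3.2

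For real $\omega\ne0$ put $R(\omega)=(H-i\omega)^{-1}$, $R'(\omega)=(H'-i\omega)^{-1}$ and $\Theta(\omega)=J+T(i\omega)$. The function $\Theta$ takes invertible values and is norm-continuous except at $0$. Its limits are $\Theta(\pm0)=J+A\pm iB$ and $\Theta(\infty)=J$. The resolvent identity gives
$$RG=R'GJ\Theta,\qquad GR=\Theta JGR'.\tag{5.1}$$
Let $H^2_\pm$ be the Hardy spaces of $L^2(\mathbb R^d)$-valued functions in the upper and lower half-planes, with orthogonal projections $\mathsf P_\pm$. For a bounded symbol $F$, let $\mathsf T(F)=\mathsf P_+F|_{H^2_+}$.

**Step 1: a Riemann–Hilbert problem.** By Lemma 3.1(i), $\|Ge^{-t|H|}G\|\le C/t$. Hilbert's inequality and Plancherel's theorem then show that $f\mapsto GR(\cdot)f$ is bounded into $L^2(d\omega)$. This map sends $\ker P$ into $H^2_+$ and $\operatorname{ran}P$ into $H^2_-$. By duality,
$$Yh=\frac1{2\pi}\int R(\omega)Gh(\omega)\,d\omega$$
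defines a bounded operator with $YH^2_+\subset\operatorname{ran}P$ and $YH^2_-\subset\ker P$. The same holds for the operator $Y'$ built from $H'$, and $Y=Y'J\Theta$ by (5.1). Consider the problem
$$h\in H^2_+,\qquad\Theta h\in H^2_-.\tag{5.2}$$

If $h$ solves (5.2), then $Yh\in\mathcal K_+$. For $\operatorname{Im}\zeta<0$ with $\operatorname{Re}\zeta\ne0$, the resolvent identity and Cauchy's formula give
$$GR(\zeta)Yh=\frac1{2\pi i}\int\frac{\Theta(\zeta)-\Theta(\omega)}{\zeta-\omega}\,h(\omega)\,d\omega=-(\Theta h)(\zeta),$$
where the last expression is the analytic extension of $\Theta h$. Hence $Y$ is injective on the solutions.

Conversely, if $f\in\mathcal K_+$, then $h=JGR'f$ solves (5.2), because $\Theta h=GRf$. If this $h$ vanishes, then $Rf=R'f$, so $f$ has the same spectral measure for $H$ and $H'$. These measures live on opposite half-lines, and hence $f=0$.

**Step 2: the index.** Let $0<|\rho|<\frac12$ and $t=\tan\pi\rho$. Assume that $J+A+tB$ is invertible. By the analytic Fredholm theorem, this excludes only a discrete set of $t$.

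Put $\vartheta(\omega)=2\arctan(1/\omega)$ and $\sigma=t^{-1}\tan(\rho\vartheta)$. The function $\sigma$ is odd, takes values in $[-1,1]$ and is positive for $\omega>0$. It satisfies $\sigma(\pm0)=\pm1$ and $\sigma(\infty)=0$.

The function $\cos(\rho\vartheta)$ is positive and Lipschitz on the circle $\mathbb R\cup\{\infty\}$. It therefore factors as $r_+r_-$, where $r_\pm$ and $1/r_\pm$ are bounded and analytic in the upper and lower half-plane, respectively. Set
$$w_+=\frac1{r_+}\Big(\frac\omega{\omega+i}\Big)^\rho,\qquad w_-=r_-\Big(\frac\omega{\omega-i}\Big)^\rho,\qquad\phi=\frac{w_+}{w_-}=1-it\sigma.$$
Then $|w_\pm|\asymp\min(1,|\omega|)^\rho$ on the respective closed half-plane. We claim that
$$\mathsf T_\rho:=\mathsf T(\phi\Theta)\ \text{ is Fredholm, with index }\ \nu(\tfrac12+\rho).\tag{5.3}$$

Let $\zeta=(t+i\sigma)/(1-it\sigma)$. Then $\operatorname{Im}\zeta$ has the sign of $\sigma$, and $\zeta=\pm i$ for $\sigma=\pm1$. Factor $\phi\Theta=\Theta_0\Theta_1$, where
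$$\Theta_0=\phi\,(J+A+\zeta B)=(J+A+tB)+i\sigma\big(B-t(J+A)\big),\qquad\Theta_1=(J+A+\zeta B)^{-1}\Theta.$$
The operator $J+A+\zeta B$ is invertible for non-real $\zeta$. Indeed, it is Fredholm of index zero, and a null vector $v$ satisfies $Bv=0$, hence $(J+A+iB)v=0$. So the expression for $\Theta_0$ is invertible for every value $\sigma\in[-1,1]$. The scalar Toeplitz operator with symbol $\sigma$ is a self-adjoint contraction, and the spectral theorem shows that $\mathsf T(\Theta_0)$ is invertible.

The symbol $\Theta_1$ is continuous and invertible on $\mathbb R\cup\{\infty\}$, with $\Theta_1(0)=1$, and $\Theta_1-1$ has compact values. Thus $\mathsf P_-\Theta_1\mathsf P_+$ is compact, by Hartman's theorem and finite-rank approximation. The same applies to $\Theta_1^{-1}$. Consequently $\mathsf T(\Theta_1)$ is Fredholm, and $\mathsf T_\rho-\mathsf T(\Theta_0)\mathsf T(\Theta_1)$ is compact.

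To find the index, compress $A$, $B$ and $T(i\omega)$ by finite-rank projections that commute with $J$ and tend strongly to $1$. The convergence is uniform in $\omega$. For large rank it therefore changes neither the index of $\mathsf T(\Theta_1)$ nor $\nu(\frac12+\rho)$. For continuous matrix symbols, the index is minus the winding number of the determinant [BS].

For $\omega>0$, the matrices $\Theta$ and $J+A+\zeta B$ are invertible and have non-negative imaginary part. For each of them, the sum of the arguments of the eigenvalues, taken in $[0,\pi]$, is continuous in $\omega$. The two sums agree at $\omega=+0$. At $\omega=\infty$ they are $\pi$ times the number of negative eigenvalues of $J$ and of $J+A+tB$, respectively. So $\arg\det\Theta_1$ changes by $-\pi\nu(\frac12+\rho)$ along $(0,\infty)$. Since $\det\Theta_1(-\omega)=\overline{\det\Theta_1(\omega)}$, the change along $(-\infty,0)$ is the same. This proves (5.3).

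If $\rho<0$, then $h\mapsto h/w_+$ maps the solutions of (5.2) into $\ker\mathsf T_\rho$. Hence $\dim\mathcal K_+<\infty$.

**Step 3: decay.** Let $\rho>0$, and write $\|h\|_\rho=\|\min(1,|\omega|)^{-\rho}h\|_{L^2}$. Every $h\in w_+\ker\mathsf T_\rho$ solves (5.2) and has $\|h\|_\rho<\infty$. We claim that
$$q_\eta(Yh)\le C\eta^{2\rho}\|h\|_\rho^2.\tag{5.4}$$
The part of $h$ with $|\omega|\le\eta$ has $L^2$-norm at most $\eta^\rho\|h\|_\rho$, and $Y$ is bounded. For the remaining part, Cauchy–Schwarz gives
$$\int_{|\omega|>\eta}\frac{\|h(\omega)\|}{|\omega|}\,d\omega\le C\eta^{\rho-1/2}\|h\|_\rho.$$
It is therefore enough to show, for $|\omega|>\eta$, that
$$\|P([-\eta,\eta])RG\|+\|Q([-\eta,\eta])RG\|+\|1_{\{|x|>1/\eta\}}RG\|\le C\eta^{1/2}/|\omega|.$$

For the first two terms this follows from Lemma 3.1(i) and (5.1). For the third, take a smooth $\theta$ that vanishes for $|x|<1/(2\eta)$ and equals $1$ for $|x|>1/\eta$, with $|\nabla\theta|+|\Delta\theta|\le C\eta$. Then
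$$\theta RG=R\theta G+R[H,\theta]RG.$$
Assumption (A) gives $\|\theta G\|\le C\eta^{1/2}$. For a large constant $b$, the boundedness of $\operatorname{Im}T(i\omega)$ gives $\|(H+b)^{1/2}RG\|\le C|\omega|^{-1/2}$. Hence $\|[H,\theta]RG\|\le C\eta|\omega|^{-1/2}\le C\eta^{1/2}$, and (5.4) follows.

Now let $j\ge1$ and $0<\rho<x_j-\frac12$. Then $\nu(\frac12+\rho)\ge j$. By (5.3), (5.4) and the min-max principle, the $j$-th smallest eigenvalue of $q_\eta|_{\mathcal K_+}$ is $O(\eta^{2\rho})$.

To treat $\mathcal K_-$, replace $(H,H',J)$ by $(-H,-H',-J)$. This interchanges $\mathcal K_+$ and $\mathcal K_-$, turns $\nu(u)$ into $-\nu(1-u)$, and turns $x_j$ into $-x_{-j}$. Semiboundedness was used above only in norm estimates that are invariant under $\omega\mapsto-\omega$, so the argument applies again. All eigenvalues of $q_\eta$ are at most $3$, and the first assertion of the lemma follows.

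**Step 4: the case $V\ge0$.** Now $J=1$ and $\nu\ge0$. Also $\mathcal K_-=\{0\}$, because $H'\ge H$. Let $\rho>0$ be as in Step 2. We first show that $\mathsf T_\rho$ is surjective.

Let $g\in\ker\mathsf T_\rho^*$, and put $k=\bar\phi\,\Theta^*g\in H^2_-$ and $h=g/\bar w_-$. Then $\langle h,\Theta h\rangle=\langle k,g\rangle/(w_+\bar w_-)$. Since $2\rho<1$, its product with $\omega/(\omega+ib)$ lies in the Hardy space $H^1_+$, and so has integral zero. On the other hand, for $b>0$ with $H+b\ge0$,
$$\operatorname{Re}\Big(\frac\omega{\omega+ib}\,\Theta(\omega)\Big)=\frac{\omega^2}{\omega^2+b^2}\Big(1+G\frac{H+b}{H^2+\omega^2}G\Big)>0.$$
Hence $g=0$, and $\dim\ker\mathsf T_\rho=\nu(\frac12+\rho)$.

For $f\in\mathcal K_+$ let $f(t)=e^{-tH'}f$ if $t\ge0$, and $f(t)=e^{-tH}f$ if $t\le0$. Put $\ell(\tau)=\|f(\tau)\|+\|f(-\tau)\|$, which is non-increasing. Choose $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $h_\tau$, $k_\tau$ and $y_\tau$ be the Fourier transforms $\int e^{i\omega t}(\cdot)\,dt$ of
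$$1_{\{t>0\}}\chi(t/\tau)Gf(t),\qquad-1_{\{t<0\}}\chi(t/\tau)Gf(t),\qquad\tau^{-1}\chi'(t/\tau)f(t).$$
The equation $(\partial_t+H+1_{\{t>0\}}V)f(t)=0$ becomes
$$\Theta h_\tau-k_\tau=e_\tau:=GRy_\tau.$$
The functions $h_\tau$ and $k_\tau$ are bounded, so $h_\tau/w_+\in H^2_+$ and $k_\tau/w_-\in H^2_-$. Hence $\mathsf T_\rho(h_\tau/w_+)=\mathsf P_+(e_\tau/w_-)$.

Restrict $f$ to the subspace on which $h_\tau/w_+\perp\ker\mathsf T_\rho$. It has codimension at most $\nu(\frac12+\rho)$. On this subspace the Fredholm property gives
$$\|h_\tau\|_\rho+\|k_\tau\|_\rho\le C\|e_\tau\|_\rho.\tag{5.5}$$

Let $\delta>0$ be small. We have $\|GR(\omega)\|\le C|\omega|^{-1/2}$ and $\|y_\tau\|_{L^2}\le C\tau^{-1/2}\ell(\tau)$. So the region $|\omega|>\delta/\tau$ contributes at most $C_\delta\tau^\rho\ell(\tau)$ to $\|e_\tau\|_\rho$.

Both $h_\tau$ and $k_\tau$ are reproduced by convolution with $\tau\varphi(\tau\,\cdot)$, for a fixed Schwartz function $\varphi$. By Cauchy–Schwarz and (5.5), their values on $|\omega|\le1/\tau$ are bounded by $C\tau^{1/2-\rho}\|e_\tau\|_\rho$. So the region $|\omega|\le\delta/\tau$ contributes at most $C\delta^{1/2-\rho}\|e_\tau\|_\rho$, which can be absorbed. We conclude that $\|h_\tau\|_{L^2}\le C\tau^\rho\ell(\tau)$.

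As $\tau\to\infty$, $h_\tau\to GR'f$ in $L^2$, uniformly on the unit sphere of $\mathcal K_+$. By Step 1, the limit has norm at least $c\|f\|$. Therefore $\ell(\tau)\ge c\tau^{-\rho}\|f\|$ on our subspace. For $\tau=\eta^{-1-\epsilon}$ we also have $\ell(\tau)^2\le2q_\eta(f)+O(\eta^\infty)\|f\|^2$. Thus all but the $\nu(\frac12+\rho)$ smallest eigenvalues of $q_\eta|_{\mathcal K_+}$ are at least $c\eta^{2\rho(1+\epsilon)}$.

If $x_1<1$, we can apply this to the $j$-th eigenvalue with any admissible $\rho$ slightly larger than $(x_j-\frac12)_+$. Together with Step 3, it shows that this eigenvalue is $\eta^{(2x_j-1)_++o(1)}$. ∎

## 6. Proof of Lemma 3.7

**Step 1: a trial state.** We work in $L^2(\Lambda_L)$ and put
$$Q_+=Q_L({>}\eta),\quad Q_-=Q_L({<}{-\eta}),\quad Q_0=Q_L([-\eta,\eta]),\quad Q_1=Q_++Q_-.$$
Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,-\frac12]$, to $\frac12$ on $[-\frac14,\frac14]$, and to $0$ on $[\frac12,\infty)$. Put $\varrho=\chi_\eta(H_L)$.

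Occupy each $\varphi_j$ independently with probability $\chi_\eta(\lambda_j)$. The resulting random Slater determinant $\Phi$ is $\eta$-low for $H_L$. Let $\mathbf Q$ be the projection in Fock space onto the states in which all $\psi_k$ with $\mu_k<-\eta$ are occupied and all $\psi_k$ with $\mu_k>\eta$ are empty.

Creation and annihilation operators map Slater determinants to multiples of Slater determinants. So $\mathbf Q\Phi$ is a multiple of an $\eta$-low Slater determinant for $H_L'$ with the same particle number. Hence $\mathcal M_L(\eta)\ge\|\mathbf Q\Phi\|$. Wick's theorem and inclusion–exclusion give
$$\mathcal M_L(\eta)^2\ge\mathbb E\|\mathbf Q\Phi\|^2=(\det W^2)^{1/2},\qquad W=Q_1(\varrho-Q_+)Q_1\ \text{ on }\operatorname{ran}Q_1.\tag{6.1}$$

The diagonal blocks of $W$ are $W_-$ and $-W_+$, where $W_-=Q_-\varrho Q_-\ge0$ and $W_+=Q_+(1-\varrho)Q_+\ge0$. Multiplying out yields
$$W^2=W_-\oplus W_+-\mathcal R,\qquad\mathcal R=Q_1(\varrho-\varrho^2+\varrho Q_0\varrho)Q_1\ge0.\tag{6.2}$$

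**Step 2: trace bounds.** Let $m_L$ be the finite-volume analogue of $m$. We claim that, for any fixed $\lambda_0$,
$$m_L([-\lambda,\lambda])\le C\lambda\qquad(\eta\le\lambda\le\lambda_0).\tag{6.3}$$
Take an even Schwartz function $F_0\ge1_{[-1,1]}$ whose Fourier transform is supported in $[-1,1]$. For a large constant $b$, set
$$F(k)=F_0\big((k-\sqrt b)/\lambda\big)+F_0\big((k+\sqrt b)/\lambda\big).$$
Finite propagation speed gives $F(\sqrt{H_L+b})G=F(\sqrt{H+b})G$ for large $L$, and the same for $H'$. Thus $m_L([-\lambda,\lambda])\le\int F(\sqrt{\mu+b})^2\,dm(\mu)$. This is at most $C\lambda$, by the hypothesis on $m$ and its polynomial growth at infinity. The latter follows from the heat kernel bounds in [S].

Let $I\subset[-2\eta,2\eta]$, and let $I'$ have distance at least $\eta/2$ from $I$. Use the identity
$$\langle\psi_k,\varphi_j\rangle=\frac{\langle\psi_k,V\varphi_j\rangle}{\mu_k-\lambda_j},$$
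together with Cauchy–Schwarz for $|\mu_k|\le1$ and Parseval's identity for $|\mu_k|>1$. This gives
$$\|Q_L(I')P_L(I)\|_{\rm HS}^2\le Cm_L(I)\Big(1+\int_{[-1,1]}\frac{dm_L(\mu)}{(|\mu|+\eta)^2}\Big)\le C.$$
The same bound holds with $P_L$ and $Q_L$ interchanged. It applies to each term on the right of
$$\operatorname{tr}Q_1(\varrho-\varrho^2)Q_1\le\|Q_1P_L([-\tfrac\eta2,\tfrac\eta2])\|_{\rm HS}^2,$$
$$\|Q_0\varrho Q_+\|_{\rm HS}\le\|Q_0P_L({<}{-2\eta})\|_{\rm HS}+\|P_L([-2\eta,\tfrac\eta2])Q_+\|_{\rm HS}.$$
The operator $Q_0\varrho Q_-=-Q_0(1-\varrho)Q_-$ is treated symmetrically. Hence $\operatorname{tr}\mathcal R\le C$.

**Step 3: the small eigenvalues.** Let $d_1\le d_2\le\dots$ be the min-max values of $W_-\oplus W_+$. For $v=v_-+v_+$ with $v_\pm\in\operatorname{ran}Q_\pm$,
$$\operatorname{Re}\langle v_--v_+,Wv\rangle=\langle v,(W_-\oplus W_+)v\rangle.$$
So $\|Wv\|\ge d_k\|v\|$ on a subspace of codimension $k-1$. The $k$-th min-max value of $|W|$ is therefore at least $d_k$.

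We have $W_+\ge\frac12\big(1-Q_+P_L({<}{-\eta/4})Q_+\big)$ on $\operatorname{ran}Q_+$. Put $\eta'=\eta/8$. By Lemma 3.4, the $k$-th min-max value of $W_+$ is at least
$$\tfrac12\Big(1-s_k\big(Q({>}\eta')P({<}{-\eta'})\big)^2\Big)-O(L^{-\infty}).$$

Let $\tilde q_\eta$ be the form $q_\eta$ without its third term. Take $v\in\operatorname{ran}Q({>}\eta')$ and put $v'=P({<}{-\eta'})v$. Write $v=f+g$ with $f\in\mathcal K_+$ and $g\in\ker Q\ominus\mathcal K_+$. Lemma 3.1(iii) gives
$$c\|g\|\le\|(1-P)g\|=\|(1-P)v\|\le\|v-v'\|.$$
For $I=[-\eta',\eta']$ we have $Q(I)f=-Q(I)g$ and $P(I)f=P(I)(v-v'-g)$. Hence
$$\tilde q_{\eta'}(f)+\|g\|^2\le C\|v-v'\|^2=C\big(\|v\|^2-\|v'\|^2\big).$$
The same argument applies to $W_-$ and $\mathcal K_-$.

Let $r=\dim\mathcal K_++\dim\mathcal K_-$, and let $\tilde D$ be defined like $D$ but with $\tilde q$. The min-max principle now gives a constant $c_0\in(0,1)$ with
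$$d_{r+1}\ge c_0,\qquad d_1\cdots d_r\ge c\,\tilde D(\eta/8)-O(L^{-\infty}).$$

To compare $\tilde D$ with $D$, choose a smooth $\chi^+$ with $1_{[1,\infty)}\le\chi^+\le1_{(1/2,\infty)}$, and let $\chi^-(\lambda)=\chi^+(-\lambda)$. Every $f\in\mathcal K_+$ lies within $C\tilde q_{\eta'}(f)^{1/2}$ of
$$\chi^+_{\eta'}(H')\chi^-_{\eta'}(H)f=\big(\chi^+_{\eta'}(H')-\chi^+_{\eta'}(H)\big)\chi^-_{\eta'}(H)f.$$
By the adjoint of (3.2), this vector has norm $O(\eta^\infty)\|f\|$ on $\{|x|>\eta^{-1-\epsilon}\}$. So $q_{\eta^{1+\epsilon}}\le C\tilde q_{\eta'}+O(\eta^\infty)$ on $\mathcal K_+$, and likewise on $\mathcal K_-$. Therefore
$$d_1\cdots d_r\ge c\,D(\eta^{1+\epsilon})-O(\eta^\infty).\tag{6.4}$$

**Step 4: the bulk.** The function $F(x)=-\ln\max(1-x,c_0^2)$ is non-decreasing and Lipschitz on $[0,1]$, with $F(0)=0$. By Step 3, (6.2) and $\operatorname{tr}\mathcal R\le C$,
$$-\ln\det W^2\le\operatorname{tr}F(1-W_-)+\operatorname{tr}F(1-W_+)+C-2\ln(d_1\cdots d_r).\tag{6.5}$$
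We have $1-W_+\le XX^*$ with $X=Q_+P_L({<}\eta/2)$. Hence
$$\operatorname{tr}F(1-W_+)\le\int_0^1\frac{2s}{\max(1-s^2,c_0^2)}\,n(s;X)\,ds.$$
Fix a small $\delta>0$. By Lemma 3.4 and dominated convergence, the range $s\ge\delta$ contributes at most $(\gamma_2+o(1))\ln(1/\eta)$.

For $s<\delta$, split $X=X_1+X_2$ with $X_2=Q_L({>}1)P_L({<}\eta/2)$. As in Step 2, $\|X_2\|_{\rm HS}\le C$. Apply the finite-volume version of (4.1) to $X_1$, with $b=3\eta/4$. By (6.3), its trace norm obeys
$$\|X_1\|_1\le\|Z\|_{\rm HS}\|Z'\|_{\rm HS}\le C\int_{(-\infty,1]}\frac{dm_L(\lambda)}{|\lambda|+\eta}\le C\ln(1/\eta).$$
Since $n(s;X)\le n(s/2;X_1)+n(s/2;X_2)$, the range $s<\delta$ contributes at most $C\delta\ln(1/\eta)+C$.

Letting $\delta\downarrow0$, we obtain $\operatorname{tr}F(1-W_+)\le(\gamma_2+o(1))\ln(1/\eta)$. The same holds for $W_-$. Combining this with (6.1), (6.4) and (6.5) proves the lemma. ∎

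## Appendix. Relation to scattering theory

*Regular energies in Theorem 2.2.* If $V\in L^1$, then $G1_I(H)$ is Hilbert–Schmidt for every bounded interval $I$ [S]. By the theorem of Birman and Èntina [BE; Y, §6.1], $G1_I(H)(H-E-i\eta)^{-1}G$ converges in Hilbert–Schmidt norm for almost every $E$. The rest of $T(z)$ is analytic near the interior of $I$. The same applies to $H'$, and there are only countably many eigenvalues.

For $V_0=0$ and $V=O(|x|^{-\alpha})$ with $\alpha>1$, regularity of every $E>0$ follows from the limiting absorption principle and the absence of positive eigenvalues [Ag]. In this case $\langle v,Bv\rangle$ is a positive multiple of $\int_{|k|^2=E}|\widehat{Gv}(k)|^2$. It is non-zero for some $v$ unless $V=0$. ∎

*Proof of Theorem 2.6.* Put $K=B^{1/2}(J+A+iB)^{-1}B^{1/2}$. Then $K-K^*=-2iKK^*$, so $S=1-2iK$ is unitary. For $t=-\cot\pi u$,
$$\dim\ker(J+A+tB)=\dim\ker\big(1+(t-i)K\big)=\dim\ker\big(S-e^{-2\pi iu}\big).$$
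The family $J+A+tB$ is non-decreasing in $t$ and invertible outside a discrete set. So $\nu$ drops at $u$ by exactly this dimension. By the definition of the $x_j$, the drop is also the number of $j$ with $x_j\in\{u,u-1\}$. This proves the first assertion.

It follows that $\gamma_2=\sum_j\operatorname{dist}(x_j,\mathbb Z)^2$. For $\frac12\le|x|\le1$ we have $x^2-(1-|x|)^2=2|x|-1$, which gives (2.1).

Now let $\sum_j|x_j|<\infty$. Then $\sum_jx_j=\xi$, so $(x_j)$ is admissible. Since $x_1-x_{-1}\le1$, all $x_j$ and the number $0$ lie in one interval $[b-\frac12,b+\frac12]$. After adding zeros and reordering, any admissible sequence has the form $y_j=x_j+n_j$. Here the $n_j$ are integers, finitely many are non-zero, and their sum is zero. Hence
$$\sum_jy_j^2-\sum_jx_j^2=\sum_j\big(n_j^2+2n_j(x_j-b)\big)\ge0.\qquad∎$$

*Proof of Corollary 2.7.* Choose an $m$-dimensional subspace of $C_c^\infty(U)$ on which $\langle f,(H-E)f\rangle$ is negative definite. For $f$ in this subspace, put $v=G^{-1}(H-E)f$. Then
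$$T(z)v=Gf+(z-E)T(z)G^{-1}f,$$
so $T(E+i0)v=Gf$. Thus $\langle v,T(E+i0)v\rangle=\langle f,(H-E)f\rangle$ is real, and $Bv=0$. For every real $t$,
$$\langle v,(1+A+tB)v\rangle\le g^{-1}\|(H-E)f\|^2+\langle f,(H-E)f\rangle.$$
For large $g$ the right side is negative definite. Then $\nu\ge m$ everywhere, so $x_1=\dots=x_m=1$, and (2.1) finishes the proof. ∎
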